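\documentclass[10pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Bernoullicity of skew products with hyperbolic base\\ and an arbitrary Kochergin flow in the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider skew products over an Anosov diffeomorphism with a Gibbs measure, given by a H\"older cocycle and a Kochergin flow. For cocycles of zero mean we prove that the skew product is Bernoulli unless the cocycle is a coboundary. This holds for every exponent $0<\gamma<1$ of the singularity and every irrational rotation. A similar result holds for special flows over arbitrary ergodic interval exchanges. For cocycles of nonzero mean, not cohomologous to a constant, and almost every rotation, the skew product is Bernoulli if $\gamma<1/2$, and it is K but not Bernoulli if $\gamma>1/2$.
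\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma:X\to X$ be a mixing Anosov diffeomorphism, $\mu$ the Gibbs measure of a H\"older potential, and $(K_t)$ a measure preserving flow on $(M,\nu)$. A H\"older function $\varphi:X\to\R$ defines the skew product
\[
T(x,z)=(\sigma x,K_{\varphi(x)}z)\qquad\text{on }(X\times M,\mu\times\nu).
\]
Under mild assumptions $T$ has the K-property, but whether it is Bernoulli depends on the fiber. The skew products of Katok \cite{Kat}, Kalikow \cite{Kal} and Rudolph \cite{Rud2} are K and not Bernoulli. On the other hand, weakly mixing isometric extensions of Bernoulli shifts are Bernoulli \cite{Rud1}, and Burton and Shields \cite{BS} constructed a Bernoulli example with a mixing fiber in the measurable category. Dong and Kanigowski \cite{DK} proved Bernoullicity for aperiodic cocycles of zero mean and flows with slowly diverging orbits, such as typical translation flows. The recent results \cite{Dou,DQ} concern exponential growth in the fiber.

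Kochergin flows lie between slow and exponential divergence. They are special flows over a rotation by $\alpha$ under a roof $f$ with a singularity of type $y^{-\gamma}$, $0<\gamma<1$ (see Section \ref{s:special}), and they shear nearby orbits at a polynomial rate. Two results are known, both for almost every $\alpha$. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} showed that $T$ is not Bernoulli when $\int\varphi\ne0$ and $\gamma>99/100$. Nowak \cite{Now} showed that $T$ is Bernoulli when $\int\varphi=0$, $\varphi$ is aperiodic and $\gamma<1/2$.

We settle the zero mean case. The restrictions on the exponent and on the rotation are unnecessary, and so is aperiodicity.

\begin{theorem}\label{t1}
Let $(K_t)$ be a Kochergin flow with any exponent $\gamma\in(0,1)$ over any irrational rotation, and let $\int\varphi\,d\mu=0$. Then $T$ is Bernoulli if and only if $\varphi$ is not a coboundary.
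\end{theorem}

This is a consequence of a more general statement. We identify $[0,1)$ with $\T=\R/\Z$.

\begin{theorem}\label{t2}
Let $(K_t)$ be the special flow over an interval exchange, ergodic for Lebesgue measure, under a roof $f\in L^1(\T)$ with $\inf f>0$. Suppose that for some $C,s>0$
\begin{equation}\label{mod}
\int_\T|f(y+h)-f(y)|\,dy\le C|h|^s\qquad\text{for all }h,
\end{equation}
and let $\int\varphi\,d\mu=0$. Then $T$ is Bernoulli if and only if it is weakly mixing. In particular, $T$ is Bernoulli for every aperiodic $\varphi$.
\end{theorem}

Condition \eqref{mod} holds for roofs of bounded variation. It also holds, with $s=1-\gamma$, if $f$ is $C^1$ off a finite set $Z$ and $|f'|\le C\operatorname{dist}(\cdot,Z)^{-1-\gamma}$ with $0<\gamma<1$. So the theorem covers all ergodic translation flows, as well as the roofs with logarithmic and power singularities that represent ergodic area preserving surface flows with simple or multiple saddles \cite{Koc}.

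By \cite{KRV} the zero mean assumption cannot simply be dropped. The next theorem shows that the exponent $1/2$ is the threshold at which it becomes necessary. Recall that almost every $\alpha$ is of Roth type.

\begin{theorem}\label{t3}
Let $(K_t)$ be a Kochergin flow with exponent $\gamma$ over a rotation of Roth type. Suppose that $\int\varphi\,d\mu\ne0$ and that $\varphi$ is not cohomologous to a constant.
\begin{enumerate}
\item[(a)] If $\gamma<1/2$, then $T$ is Bernoulli.
\item[(b)] If $\gamma>1/2$ and $\liminf_{y\to0^+}y^{2+\gamma}f''(y)>0$, then $T$ is K and not Bernoulli.
\end{enumerate}
\end{theorem}

The condition on $f''$ is part of the definition of a Kochergin flow in \cite{KRV}, so (b) extends that result from $\gamma>99/100$ to $\gamma>1/2$. For nonzero mean we do not decide the critical case $\gamma=1/2$, nor the case of rotations that are not of Roth type.

A Markov partition \cite{Bow} gives a H\"older isomorphism from a mixing subshift of finite type with a Gibbs measure onto $(X,\sigma,\mu)$. We therefore prove all three theorems with such a subshift as the base.

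\paragraph{Outline of the proof}
We verify the very weak Bernoulli property, which asks for a coupling of two futures that keeps them close for most of the time. The coupling in \cite{Now} has to succeed on every one of many blocks, and summing the probabilities of failure leads to the restriction $\gamma<1/2$. We show that it is enough to succeed for a fixed positive fraction of the time, and only up to a bounded shift along the flow (Proposition \ref{crit}).

The tool is a resampling procedure (Section \ref{s:res}). Of a given coupling we keep only the approximate values of the cocycle sums at a sparse random set of times. These values have little entropy, so conditioning on them hardly changes the law of a typical block, and the two paths can be coupled anew block by block. A failure in one block does not propagate, because the retained values put both paths back in place. As a result, two orbits that are within flow time $\sqrt n$ of a desired position with positive frequency can be brought into that position with positive frequency.

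If $\int\varphi=0$, then during the next $n$ steps the orbits travel about $\sqrt n$ along the flow. At horizontal distance $1/H$ they shear by at most $H^{-\kappa}\sqrt n$, for some fixed $\kappa>0$ (Section \ref{s:fiber}). So the argument can be repeated with $nH^{-\kappa}$ in place of $n$, and after boundedly many repetitions no shear is left (Section \ref{s:bern}). If $\int\varphi\neq0$, the orbits travel a distance of order $n$, and a shear of size up to $n^\gamma$ competes with fluctuations of size $\sqrt n$. Section \ref{s:non} shows that the shear wins when $\gamma>1/2$.

Several ingredients have predecessors. Lemma \ref{merge} is the matching of \cite{DK}, and the use of finitely many polynomial scales comes from \cite{Now}. That a positive proportion of agreement can be enough is the idea of Rudolph's nesting argument \cite{Rud1} and of Ferenczi's theorem on local rank one \cite{Fer}. Sequential coupling controlled by entropy goes back to Ornstein \cite{Orn} and Marton \cite{Mar}. The obstruction in Section \ref{s:non} is the one found in \cite{KRV}, here organized as an induction on scales in the spirit of \cite{Kal}.

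\section{Basic definitions and facts}

The letter $C$ denotes constants that depend only on the system and may change from line to line. We write $\|y\|$ for the distance from $y$ to $\Z$.

\subsection{Subshifts of finite type}

Let $(\Sigma,\sigma,\mu)$ be a mixing subshift of finite type with a Gibbs measure. The facts in this subsection can be found in \cite{Bow} and \cite[Chapters 1--4]{PP}. Let $\Sigma^-$ be the space of pasts $\xi=(\dots,x_{-1},x_0)$, let $\mu^-$ be the law of the past, and let $\mu_\xi$ be the conditional law of $(x_1,x_2,\dots)$ given $\xi$.

Put $\varphi_0=\int\varphi\,d\mu$. Until the end of Section \ref{s:bern}, where the remaining case is dealt with, we assume that $\varphi$ is not cohomologous to a constant. Then the group
\[
\Theta=\{\theta\in\R:\ e^{i\theta\varphi}=c\,w/(w\circ\sigma)\text{ for a constant $c$ and a measurable }w:\Sigma\to S^1\}
\]
is discrete, and $w$ can be taken H\"older. If $\Theta=\{0\}$, then $\varphi$ is called \emph{aperiodic}, and we put $\Lambda=\R$ and $\lambda=1$. Otherwise $\Theta=(2\pi/\lambda)\Z$ for some $\lambda>0$, and we put $\Lambda=\lambda\Z$.

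Cohomologous cocycles give isomorphic skew products. We may thus assume that $\varphi$ takes values in a single coset of $\Lambda$ and depends only on the coordinates $x_i$, $i\le1$. Then $S_n=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$ depends only on $x_{\le n}$, and any two values of $S_n$ differ by an element of $\Lambda$. There is $\vartheta<1$ such that, if $\xi$ and $\xi'$ end with the same $l\ge1$ symbols, then
\begin{equation}\label{dist}
\|\mu_\xi-\mu_{\xi'}\|_{TV}\le C\vartheta^l,\qquad |S_n(\xi v)-S_n(\xi'v)|\le C\vartheta^l
\end{equation}
for all $n$ and all admissible continuations $v$.

\subsection{Special flows and Kochergin flows}\label{s:special}

Let $E$ be an ergodic interval exchange of $\T$; an irrational rotation counts as an exchange of two intervals. Let $f\ge f_0>0$ be a finite Borel function. After rescaling time we may assume $\int f=1$. Put $S_kf=\sum_{j=0}^{k-1}f\circ E^j$ and $S_{-k}f=-S_kf\circ E^{-k}$ for $k\ge0$. The special flow acts on $M=\{(y,u):0\le u<f(y)\}$, with Lebesgue measure $\nu$, by
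\[
K_t(y,u)=(E^ky,\ u+t-S_kf(y)),
\]
where $k$ is the integer for which this point lies in $M$. Note that $|k|\le|t|/f_0+1$. We write $\iota(y)=(y,0)$.

Let $\phi(y,u)=\min\{u,f(y)-u,1\}\cdot(1,y)\in[0,1]^2$. The path $t\mapsto\phi(K_tz)$ is $1$-Lipschitz in the maximum norm and determines $z$. Hence $d(z,\bar z)=\sup_te^{-|t|}|\phi(K_tz)-\phi(K_t\bar z)|$ is a separable metric on $M$, bounded by $1$, which generates the Borel $\sigma$-algebra. It satisfies
\begin{equation}\label{metric}
d(K_tz,z)\le|t|,\qquad d(K_tz,K_t\bar z)\le e^{|t|}d(z,\bar z).
\end{equation}

\begin{lemma}\label{tower}
There is $c>0$ such that for arbitrarily large integers $H$ there is an interval $I$ with $c/H\le|I|\le1/H$, for which the maps $E^k|_I$, $|k|\le H$, are translations with disjoint images.
\end{lemma}
\begin{proof}
Let $E$ exchange $q$ intervals. An interval of length $h$ splits into at most $q+2$ subintervals, each of which is translated rigidly until its first return \cite[Chapter 5, \S3]{CFS}. By ergodicity the resulting towers fill $\T$. One of them has measure at least $1/(q+2)$, hence height at least $1/((q+2)h)$. Take its middle level and let $h\to0$.
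\end{proof}

A \emph{Kochergin flow} with exponent $\gamma\in(0,1)$ is a special flow over $Ey=y+\alpha$, $\alpha\notin\mathbb Q$, whose roof is positive and $C^2$ on $(0,1)$, has $f''$ bounded from below, and has finite limits
\[
\lim_{y\to0^+}y^{1+\gamma}f'(y)<0<\lim_{y\to1^-}(1-y)^{1+\gamma}f'(y).
\]
This includes the flows of \cite{KRV} and \cite{Now}. They have zero entropy, and they satisfy \eqref{mod} with $s=1-\gamma$, as one sees by integrating separately over $\|y\|\le2|h|$ and over its complement.

The number $\alpha$ is of \emph{Roth type} if for every $\epsilon>0$ we have $\|k\alpha\|\ge c_\epsilon|k|^{-1-\epsilon}$ for all $k\neq0$. In that case the discrepancy estimate and Koksma's inequality \cite[Chapter 2]{KN} give, for every $g$ of bounded variation,
\begin{equation}\label{koksma}
\Big|S_kg(y)-k\int g\Big|\le C_\epsilon|k|^\epsilon\operatorname{Var}g .
\end{equation}
In particular, $k$ consecutive points of an orbit leave no gap longer than $C_\epsilon k^{-1+\epsilon}$.

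\subsection{Bernoulli property}

A finite partition is \emph{very weak Bernoulli} (VWB) if the expected $\bar d$-distance between the law of its $n$-name given its past and the unconditional law is arbitrarily small for a suitable $n$. This distance then tends to $0$ as $n\to\infty$. A VWB partition generates a Bernoulli factor, an increasing union of Bernoulli factors is Bernoulli, and every finite partition of a Bernoulli system is VWB \cite{Orn,OW}.

A \emph{state} is a point $\omega=(\xi,z)$ of $\Omega=\Sigma^-\times M$. Choose $x_1,x_2,\dots$ with law $\mu_\xi$, let $\xi_i$ be the past at time $i$, and put $z_i=K_{S_i}z$. Then $\omega_i=(\xi_i,z_i)$ is a Markov chain with stationary measure $m=\mu^-\times\nu$, and its two-sided stationary version is $T$. A \emph{coupling of $\omega$ and $\bar\omega$} is a coupling of $\mu_\xi$ and $\mu_{\bar\xi}$; bars always refer to the second copy. Put
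\[
\bar d_n(\omega,\bar\omega)=\min\frac1n\sum_{i=1}^n\E\max\{\mathbf 1_{x_i\ne\bar x_i},\,d(z_i,\bar z_i)\},
\]
where the minimum is over all couplings. Only finitely many words are involved, so optimal couplings exist and can be chosen measurably. For a finite partition $\mathcal Q$ of $M$, define $\bar d^{\mathcal Q}_n$ by replacing $d(z_i,\bar z_i)$ with the indicator that $z_i$ and $\bar z_i$ lie in different atoms.

\begin{lemma}\label{vwb}
(a) Suppose that for every $\eta>0$ there are $\ell$ and $G\subset\Omega$ with $m(G)>1-\eta$ and $\bar d_\ell\le\eta$ on $G\times G$. Then $T$ is Bernoulli.

(b) If $(K_t)$ has zero entropy and $T$ is Bernoulli, then $\iint\bar d_n^{\mathcal Q}\,dm\,dm\to0$ for every $\mathcal Q$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the product of $\mathcal Q$ with the partition according to $x_0$. The $\mathcal R$-past is a function of $\omega$.

(a) Let $\mathcal Q$ be generated by finitely many balls whose spheres are null. Given $\beta>0$, there is $\delta\in(0,1)$ such that the points within distance $\delta$ of an atom other than their own have measure less than $\beta$. By stationarity and Markov's inequality, $\iint\bar d_\ell^{\mathcal Q}\le\beta+3\eta/\delta$. By convexity of $\bar d$, the partition $\mathcal R$ is VWB. An increasing sequence of such partitions generates the $\sigma$-algebra.

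(b) By the Abramov--Rokhlin formula, in the form given in \cite{New}, $h(T)=h(\sigma)$. Let $Y$ be the $\mathcal R$-name at the times $1,\dots,n$. Given $\omega$, it carries the same information as $x_1,\dots,x_n$. Hence
\[
H(Y\mid\mathcal R\text{-past})=nh(T,\mathcal R)\le nh(\sigma)=H(Y\mid\omega).
\]
Since $\omega$ is the finer condition, the two conditional laws of $Y$ coincide. Now use that $\mathcal R$ is VWB, together with the triangle inequality.
\end{proof}

\section{Statistical properties of $\varphi$}

\subsection{Limit theorems and merging}

The following statements are standard. The first follows from the martingale decomposition of $S_n$, and the second is the spectral theory of the twisted transfer operator \cite[Chapter 4]{PP}. The third is the local limit theorem \cite{GH}; see also \cite{AD} and \cite[Proposition 3.1]{DK}.

\begin{lemma}\label{limit}
The following hold uniformly in $\xi\in\Sigma^-$.
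\begin{enumerate}
\item[(a)] $\E_\xi|S_n-n\varphi_0|^q\le C_qn^{q/2}$ for every $q\ge1$.
\item[(b)] For H\"older $g$ we have $\E_\xi g(\xi_n)\to\int g\,d\mu^-$, and $\E_\xi[g(\xi_n)e^{i\theta S_n}]\to0$ if $\theta\notin\Theta$.
\item[(c)] Let $h>0$ be arbitrary if $\Lambda=\R$, and let $h=\lambda$ otherwise. There is a centered Gaussian density $\mathfrak n$ such that, for every word $w$ and uniformly for $v$ in bounded sets,
\[
\sqrt n\,\mu_\xi\big(S_n-n\varphi_0-v\sqrt n\in[0,h),\ \xi_n\text{ ends with }w\big)\longrightarrow h\,\mu(w)\,\mathfrak n(v).
\]
\end{enumerate}
\end{lemma}

We shall use the hypothesis
\begin{equation}\label{erg}
(K_t)\text{ is ergodic and has no eigenvalue in }\Theta\setminus\{0\}.
\end{equation}
Here $\theta$ is an eigenvalue if $h\circ K_t=e^{i\theta t}h$ for some nonzero $h\in L^2(\nu)$.

\begin{lemma}\label{mix}
Under \eqref{erg}, $\E_\omega\Phi(\omega_n)\to\int\Phi\,dm$ in $L^2(m)$ for every $\Phi\in L^2(m)$. Consequently $T$ is K.
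\end{lemma}
\begin{proof}
It suffices to take $\Phi=g(\xi)h(z)$ with $g$ H\"older. If $h$ is constant, use Lemma \ref{limit}(b). If $\int h=0$, its spectral measure $\varsigma$ gives no mass to the countable set $\Theta$, and
\[
\int|\E_{(\xi,z)}\Phi(\omega_n)|^2\,d\nu(z)=\int|\E_\xi[g(\xi_n)e^{i\theta S_n}]|^2\,d\varsigma(\theta)\longrightarrow0 .
\]
The $\sigma$-algebras generated by $\omega_n$, $n\in\Z$, increase to the full $\sigma$-algebra, and the convergence just proved shows that their intersection is trivial.
\end{proof}

\begin{lemma}\label{merge}
For every $\beta\in(0,1)$ there is $\epsilon\in(0,1)$ such that the following holds for every $\delta>0$ and all $n\ge n(\beta,\delta)$. For any $\xi,\xi'$ and any $t\in\Lambda$ with $|t|\le2\epsilon\sqrt n$, there is a coupling of $\mu_\xi$ and $\mu_{\xi'}$ under which, with probability at least $1-\beta$,
\[
x_i=x_i'\quad\text{and}\quad|S_i'-S_i-t|\le\delta\qquad\text{for all }i\ge\beta n .
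\]
\end{lemma}
\begin{proof}
Let $k=\lfloor\beta n\rfloor$, and choose $l$ so that $C\vartheta^l<\min(\beta/2,\delta/2)$ in \eqref{dist}. Cut $\R$ into half-open cells of length $\delta/2$ if $\Lambda=\R$, and of length $\lambda$ otherwise. Compare the law of (cell of $S_k$, last $l$ symbols of $\xi_k$) with the law of (cell of $S_k'-t$, last $l$ symbols of $\xi'_k$). Use Lemma \ref{limit}(c) on a bounded range of $v$ and Lemma \ref{limit}(a) for the tails. The total variation distance is then at most
\[
\int|\mathfrak n(v)-\mathfrak n(v+t/\sqrt k)|\,dv+o(1)\le C\epsilon\beta^{-1/2}+o(1),
\]
which is less than $\beta/2$ for small $\epsilon$ and large $n$. Couple the first $k$ symbols so that these data agree with probability at least $1-\beta/2$. Then $|S'_k-S_k-t|\le\delta/2$; when $\Lambda=\lambda\Z$ this difference is $0$. After time $k$ use \eqref{dist}.
\end{proof}

\subsection{Resampling a coupling}\label{s:res}

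Fix $\epsilon,p\in(0,1)$, integers $\ell\mid n$ and $N\ge3n$, and a past $\xi$. Put $r=\epsilon\sqrt n$ and $B=\lfloor N/n\rfloor-1$. Let $x$ have law $\mu_\xi$, and let $U$ be uniform on $\{1,\dots,n\}$. Let $\mathcal I$ contain each $j\in\{0,\dots,B-1\}$ independently with probability $p$. We take $x$, $U$ and $\mathcal I$ independent.

Put $t_j=U+jn$. The \emph{blocks} are the intervals $J_j=(t_j,t_{j+1}]$, $0\le j<B$, and each is cut into $n/\ell$ \emph{sub-blocks} of length $\ell$. The \emph{skeleton} of $x$ is
\[
\zeta(x)=(\zeta_j)_{j\in\mathcal I},\qquad\zeta_j=\lfloor S_{t_j}(x)/r\rfloor .
\]
For given $U,\mathcal I$ and an interval $J=(t,t']$, let $e(J)$ be the total variation distance between the law of $x_J$ given $(x_{\le t},\zeta)$ and its law given $x_{\le t}$ alone.

\begin{lemma}\label{skel}
With a constant $C$ independent of all these parameters,
\[
\frac nN\,\E\sum_{j\in\mathcal I}e(J_j)\le C\epsilon^{-1/2}p^{5/4},\qquad
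\frac\ell N\,\E\sum_{\text{sub-blocks }J}e(J)\le C\epsilon^{-1/2}\sqrt{\ell/n}.
\]
\end{lemma}
\begin{proof}
Fix $U$ and $\mathcal I$. An integer valued variable $Y$ satisfies $H(Y)\le\E|Y-v|+2$ for every $v\in\R$, by comparison with the weights $e^{-|k-v|}$. For $j\in\mathcal I$ let $j^-$ be the preceding element of $\mathcal I$; for the first element put $j^-=-1$ and $\zeta_{-1}=0$. By Lemma \ref{limit}(a) and the Markov property, $H(\zeta_j-\zeta_{j^-})\le C\epsilon^{-1}\sqrt{j-j^-}$. Summing and using the Cauchy--Schwarz inequality gives $H(\zeta)\le C\epsilon^{-1}\sqrt{|\mathcal I|B}$. The average of this bound over $\mathcal I$ is at most $C\epsilon^{-1}B\sqrt p$.

By Pinsker's inequality, still for fixed $U$ and $\mathcal I$,
\[
\E\,e((t,t'])^2\le H(\zeta\mid x_{\le t})-H(\zeta\mid x_{\le t'}).
\]
Hence, after averaging over $U$ and $\mathcal I$, both $\E\sum e(J)^2$ over all blocks and the same sum over all sub-blocks are at most $C\epsilon^{-1}B\sqrt p$. There are $Bn/\ell$ sub-blocks, so Cauchy--Schwarz gives the second estimate.

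For the first, note that $\zeta_i$ is a function of $x_{\le t_j}$ when $i\le j$. So $e(J_j)$ depends on $\mathcal I$ only through $\mathcal I\cap(j,B)$, and it is independent of the event $j\in\mathcal I$. Therefore
\[
\E\sum_{j\in\mathcal I}e(J_j)=p\,\E\sum_{j<B}e(J_j)\le p\,\big(B\cdot C\epsilon^{-1}B\sqrt p\,\big)^{1/2}.\qedhere
\]
\end{proof}

For $W\subset M\times M$ put
\[
W[b]=\bigcup_{|t|,|t'|\le b}(K_t\times K_{t'})W,
\]
and define $W\lr b$ in the same way with $t,t'$ restricted to $\Lambda$. Thus $W\lr b\subset W[b]\subset W[\lambda]\lr b$. Let
\[
F_N(W;\omega,\bar\omega)=\max\frac1N\sum_{i=1}^N\mathbb P\big((z_i,\bar z_i)\in W\big),
\]
where the maximum is over all couplings of $\omega$ and $\bar\omega$. All sets used below are analytic, so no problem of measurability arises.

\paragraph{The procedure}
Fix $\omega$, $\bar\omega$ and $W$. Take a coupling $(x^*,\bar x^*)$ that realizes $F_N(W\lr r;\omega,\bar\omega)$, and take $U,\mathcal I$ independent of it. Call the block $J_j$ \emph{marked} if $j\in\mathcal I$ and $(z^*_{t_j},\bar z^*_{t_j})\in W\lr r$. The times $t_j$, $j<B$, cover $[1,Bn]$ uniformly, and $Bn>N-2n$. So
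\begin{equation}\label{marked}
\frac nN\,\E\,\#\{\text{marked blocks}\}\ge p\big(F_N(W\lr r;\omega,\bar\omega)-2n/N\big).
\end{equation}
Condition on $(x^*,\bar x^*,U,\mathcal I)$. Cut $(0,N]$ into $(0,t_0]$, the marked blocks, the sub-blocks of the unmarked blocks, and $(t_B,N]$. We generate a new pair $(x,\bar x)$ from left to right, one interval at a time. On $J=(t,t']$ we give $x_J$ its conditional law given $x_{\le t}$ and $\zeta(x)=\zeta(x^*)$, and we give $\bar x_J$ its conditional law given $\bar x_{\le t}$ and $\zeta(\bar x)=\zeta(\bar x^*)$. These two laws may be coupled in any way. The following properties hold.

\begin{enumerate}
\item[(R1)] Given $U$ and $\mathcal I$, the paths $x$ and $\bar x$ have laws $\mu_\xi$ and $\mu_{\bar\xi}$. Indeed, each has been redrawn from its conditional law given its own skeleton. So $(x,\bar x)$ is a coupling of $\omega$ and $\bar\omega$, and Lemma \ref{skel} applies to both paths.
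\item[(R2)] At the start of a marked block, $(z_{t_j},\bar z_{t_j})\in W\lr{2r}$. Indeed, $S_{t_j}(x)-S_{t_j}(x^*)$ lies in $\Lambda\cap(-r,r)$, and the same holds for $\bar x$.
\item[(R3)] On each block or sub-block $J=(t,t']$ of this decomposition we may prescribe any coupling of the current states $\omega_t,\bar\omega_t$, and follow it up to an error $e(J)+\bar e(J)$ in total variation. To do so, glue it to maximal couplings between the conditioned and the unconditioned laws of $x_J$ and of $\bar x_J$.
\end{enumerate}

On marked blocks the prescribed coupling will be the following one. Suppose that the current fiber points are $K_tz^0$ and $K_{t'}\bar z^0$, where $(z^0,\bar z^0)\in W$ and $t,t'\in\Lambda\cap[-2r,2r]$. Take any \emph{reference coupling} $(x^0,\bar x^0)$ of two states with fiber points $z^0$ and $\bar z^0$. Glue $x$ to $x^0$ and $\bar x$ to $\bar x^0$ by Lemma \ref{merge}, with $\epsilon=\epsilon(\beta)$. Count time from the start of the block. Then, with probability at least $1-2\beta$,
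\begin{equation}\label{shadow}
x_i=x_i^0,\qquad\bar x_i=\bar x_i^0,\qquad(z_i,\bar z_i)\in\{(z_i^0,\bar z_i^0)\}\lr\delta\qquad\text{for all }\beta n\le i\le n.
\end{equation}

\begin{lemma}\label{transfer}
For every $c\in(0,1]$ there is $\epsilon\in(0,1)$, and for every $\beta'>0$ there is then $p>0$, such that the following holds for every $\delta>0$ and all $n\ge n(c,\delta)$. Let $W,W'\subset M\times M$. Suppose that for each $(z,\bar z)\in W$ there are pasts $\xi,\bar\xi$ with $F_n(W';(\xi,z),(\bar\xi,\bar z))\ge c$. Then for all $\omega,\bar\omega$ and all $N\ge3n$,
\[
F_N(W'\lr\delta;\omega,\bar\omega)\ge p\Big(\frac c2F_N(W\lr{\epsilon\sqrt n};\omega,\bar\omega)-\beta'-\frac nN\Big).
\]
\end{lemma}
\begin{proof}
Take $\epsilon$ from Lemma \ref{merge} with $\beta=c/6$, and resample with $\ell=n$. On a marked block use the reference coupling provided by the hypothesis. By \eqref{shadow}, the prescribed coupling spends an expected fraction at least $c-3\beta=c/2$ of the block in $W'\lr\delta$. By (R3) and Lemma \ref{skel}, the errors on marked blocks cost at most $2C\epsilon^{-1/2}p^{5/4}$ in total. This is at most $p\beta'$ for small $p$. Now apply \eqref{marked}.
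\end{proof}

\section{Fiber dynamics}\label{s:fiber}

Kochergin \cite{Koc} proved that his flows are mixing. We need only weak mixing, and we include a proof that applies to the class defined in Section \ref{s:special}.

\begin{lemma}\label{wm}
Every Kochergin flow is weakly mixing.
\end{lemma}
\begin{proof}
Let $q$ run over the denominators of $\alpha$. An eigenvalue $\theta\ne0$ gives a measurable $w:\T\to S^1$ with $e^{i\theta f}=w(\cdot+\alpha)/w$. Then $\int e^{i\theta S_qf}\to1$. We show that this integral tends to $0$.

The points $-j\alpha$, $0\le j<q$, cut $\T$ into arcs $(v,v+h)$ with $h\le2/q$. Let $f''\ge-C_0$ with $C_0\geq 0$, and on such an arc put $\psi(y)=S_qf(y)+C_0q(y-v)^2/2$. Both $\psi$ and $\psi(y)-f(y-v)$ are convex. Fix $\eta>0$. If $y,y'$ lie in the arc and $y-y'\ge\eta h$, then for large $q$ the asymptotics of $f'$ give
\[
\psi'(y)-\psi'(y')\ge f'(y-v)-f'(y'-v)\ge c_\eta q^{1+\gamma}.
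\]
So $|\psi'|\ge c_\eta q^{1+\gamma}/2$ outside an interval of length $\eta h$. By van der Corput's lemma, the integral of $e^{i\theta\psi}$ over the arc has modulus at most $\eta h+O(q^{-1-\gamma})$. Since $|\psi-S_qf|\le2C_0/q$, summing over the arcs gives $\limsup|\int e^{i\theta S_qf}|\le\eta$.
\end{proof}

The Bernoulli property will be proved in two cases:
\begin{enumerate}
\item[(A)] $\varphi_0=0$ and $f$ satisfies \eqref{mod};
\item[(B)] $\varphi_0\ne0$, and $(K_t)$ is a Kochergin flow with $\gamma<1/2$ and $\alpha$ of Roth type. Here we put $s=1-\gamma$.
\end{enumerate}
Let $R(n)=C_1\sqrt n$ in case (A) and $R(n)=C_1n$ in case (B). By Lemma \ref{limit}(a) we can fix $C_1\ge1$ so large that
\begin{equation}\label{range}
\sqrt n\le f_0R(n)/2,\qquad\mu_\xi\big(|S_i|\le f_0R(n)/2\big)\ge1/2\quad\text{for all }\xi\text{ and }i\le n .
\end{equation}

\begin{lemma}\label{shear}
Assume (A) or (B), and let $\kappa>0$ be small enough. For all large $H$ and all $n\ge1$ there is a set $Y=Y(H,n)\subset\T$ with the following properties. Its measure tends to $1$ as $H\to\infty$, uniformly in $n$. If $R=R(n)$, if $y,\bar y\in\bigcup_{|k|\le R}E^kY$, and if $\|E^ky-E^k\bar y\|\le1/H$ for all $|k|\le R$, then
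\[
|S_kf(y)-S_kf(\bar y)|\le H^{-\kappa}\sqrt n\qquad\text{for all }|k|\le R.
\]
\end{lemma}
\begin{proof}
Let $g(y)=H\int_{|h|\le1/H}|f(y+h)-f(y)|\,dh$. By \eqref{mod}, $\int g\le CH^{-s}$. If $\|y-\bar y\|\le1/H$, then averaging over an arc of length $1/H$ that contains both points gives $|f(y)-f(\bar y)|\le g(y)+g(\bar y)$. So the required estimate holds for
\[
Y=\Big\{y:\sum_{|k|\le2R}g(E^ky)\le\tfrac12H^{-\kappa}\sqrt n\Big\},\qquad\text{and}\quad\Leb(\T\setminus Y)\le CH^{\kappa-s}R/\sqrt n .
\]
For $\kappa<s/2$ this settles case (A), and also case (B) when $n\le H^s$.

In case (B) with $n>H^s$, fix $\epsilon>0$ with $\gamma+2\epsilon<1/2$ and put $v=R^{-1-\epsilon}$. Let $Y$ consist of the points $y$ with $\|y+k\alpha\|\ge v$ for all $|k|\le2R$. Its complement has measure $O(R^{-\epsilon})$. The function $f\mathbf 1_{\{\|y\|\ge v\}}$ has variation $O(v^{-\gamma})$ and integral $1-O(v^{1-\gamma})$. By \eqref{koksma}, $|S_kf(y)-k|\le CR^{\gamma+2\epsilon}$ for $|k|\le R$, and the same holds for $\bar y$. This suffices if $\kappa<s(1/2-\gamma-2\epsilon)$.
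\end{proof}

For Theorem \ref{t3}(b) we need a lower bound on the shear.

\begin{lemma}\label{lower}
Under the hypotheses of Theorem \ref{t3}(b), write $\gamma=1/2+2\tau$ and put $\epsilon=\tau/40$. Fix $C_2>0$. For all large $n$ and $n^{1-\epsilon}\le|k|\le C_2n$, there is a set $B_{n,k}\subset\T$ of measure $O(n^{-\tau/3})$ such that
\[
|S_kf(y)-S_kf(\bar y)|\ge n^{1+\gamma-\tau/2}\|y-\bar y\|\qquad\text{whenever }y\notin B_{n,k}\text{ and }\|y-\bar y\|\le n^{-1-\tau/3}.
\]
\end{lemma}
\begin{proof}
Since $S_{-k}f=-S_kf\circ E^{-k}$, we may assume $k>0$. The $k$ singularities of $S_kf$ cut $\T$ into arcs of length $O(k^{-1+\epsilon})=O(n^{-1+2\epsilon})$. On each arc, the term that is singular at the left endpoint gives
\[
(S_kf)''\ge c\,n^{(1-2\epsilon)(2+\gamma)}-Ck\ge n^{2+\gamma-6\epsilon}.
\]
So the set where $|(S_kf)'|\le n^{1+\gamma-\tau/2}$ meets the arc in an interval of length at most $2n^{-1-\tau/2+6\epsilon}\le2n^{-1-\tau/3}$. Let $B_{n,k}$ be the closed $n^{-1-\tau/3}$-neighborhood of these intervals and of the singularities, and apply the mean value theorem.
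\end{proof}

\section{Establishing Bernoullicity}\label{s:bern}

\subsection{A positive fraction of the time is enough}

For $W\subset M\times M$ put
\[
a(W)=\limsup_{N\to\infty}\iint F_N(W;\omega,\bar\omega)\,dm(\omega)\,dm(\bar\omega).
\]
The set function $a$ is monotone and finitely subadditive. It is invariant under each map $K_t\times K_{t'}$, because $(\xi,z)\mapsto(\xi,K_tz)$ preserves $m$ and commutes with the chain. Stationarity and the independent coupling give
\[
a(Z\times M)=a(M\times Z)=\nu(Z),\qquad a(W)\ge(\nu\times\nu)(W).
\]
Let $\Delta_\eta=\{(z,\bar z):d(z,\bar z)<\eta\}$. The next proposition uses nothing about the flow except \eqref{metric} and \eqref{erg}.

\begin{proposition}\label{crit}
Assume \eqref{erg}. If $\inf_{\eta>0}a(\Delta_\eta[b])>0$ for some $b$, then $T$ is Bernoulli.
\end{proposition}
\begin{proof}
Let $D\le1$ be the infimum of the numbers $t\ge0$ with the following property: there are sets $G$ with $m(G)$ arbitrarily close to $1$, each with an integer $\ell$, such that $\bar d_\ell\le t$ on $G\times G$. By Lemma \ref{vwb}(a) it suffices to show that $D=0$. Suppose that $D>0$, and put $\delta=D/100$.

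\smallskip
\emph{Step 1: there is $c>0$ such that $a(\Delta_\eta[\delta])\ge c$ for all $\eta$.} The set $\Delta_\eta[b]$ is covered by finitely many sets $(K_t\times K_{t'})\Delta_\eta[\delta]$, and their number depends only on $b/\delta$. Use subadditivity and invariance.

\smallskip
\emph{Step 2: there is $c'>0$ such that for every $\eta$ there are sets $G_N\subset\Omega$ with $m(G_N)\to1$ and}
\begin{equation}\label{allpairs}
F_N(\Delta_\eta[2\delta];\omega,\bar\omega)\ge c'\qquad\text{for all }\omega,\bar\omega\in G_N .
\end{equation}
By Step 1 there are arbitrarily large $n$ with $\iint F_n(\Delta_\eta[\delta])>c/2$. Fix such an $n\ge n(c/4,\delta)$, in the notation of Lemma \ref{transfer}. Let $W$ be the set of pairs $(z,\bar z)$ such that $F_n(\Delta_\eta[\delta];(\xi,z),(\bar\xi,\bar z))>c/4$ for some $\xi,\bar\xi$. Then $(\nu\times\nu)(W)\ge c/4$.

Since $\Delta_\eta[\delta]$ is open, for fixed pasts $F_n$ is a supremum of lower semicontinuous functions of $(z,\bar z)$. So $W$ is open. By separability it contains a finite disjoint union of Borel rectangles of measure more than $c/5$. By Lemma \ref{mix}, each side $A$ of these rectangles satisfies
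\[
\frac1N\sum_{i=1}^N|\mathbb P_\omega(z_i\in A)-\nu(A)|\longrightarrow0\qquad\text{in }L^1(m).
\]
Hence there are sets $G_N$ with $m(G_N)\to1$ on which all these averages tend to $0$ uniformly. For large $N$ and $\omega,\bar\omega\in G_N$, the independent coupling gives $F_N(W;\omega,\bar\omega)\ge c/6$. Apply Lemma \ref{transfer} with $c/4$ in place of $c$, with $\beta'=c^2/100$ and with $W'=\Delta_\eta[\delta]$. For large $N$ it gives \eqref{allpairs} with $c'=pc^2/100$, where $p$ does not depend on $\eta$.

\smallskip
\emph{Step 3: $D$ can be decreased.} We choose parameters in the following order; $C$ is the constant of Lemma \ref{skel}.
\begin{enumerate}
\item Take $\epsilon$ from Lemma \ref{merge} with $\beta=\delta$, and take a new $p\in(0,1)$ with $2C\epsilon^{-1/2}p^{1/4}\le Dc'/10$. Put $g=Dpc'$.
\item Take any $\eta_1\in(0,g/30)$. Then take $\ell$ and $G$ with $m(G)>1-\eta_1^2$ and $\bar d_\ell\le D+\eta_1$ on $G\times G$.
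\item Take a multiple $n$ of $\ell$, large enough for Lemma \ref{merge}, with $2C\epsilon^{-1/2}\sqrt{\ell/n}\le g/10$.
\item Take $\eta$ with $e^{n\|\varphi\|_\infty}\eta\le\delta$, and take the corresponding sets $G_N$ from Step 2.
\end{enumerate}
Let $G_N'$ consist of the states $\omega\in G_N$ with $\frac1N\sum_{i=1}^N\mathbb P_\omega(\omega_i\notin G)\le\eta_1$. By Markov's inequality, $m(G'_N)\ge1-2\eta_1$ for large $N$. Fix $\omega,\bar\omega\in G_N'$ and resample with $W=\Delta_\eta[2\delta]$. By the \emph{cost} of an interval we mean the expected average of $\max\{\mathbf 1_{x_i\ne\bar x_i},d(z_i,\bar z_i)\}$ over it.

On a marked block we take the reference coupling with equal pasts and equal futures. In the event \eqref{shadow} we have $x_i=\bar x_i$ for $i\ge\delta n$. At these times $z_i$ and $\bar z_i$ are within flow time $3\delta$ of two points at distance at most $e^{n\|\varphi\|_\infty}\eta\le\delta$, so $d(z_i,\bar z_i)\le7\delta$ by \eqref{metric}. The prescribed coupling therefore costs at most $3\delta+7\delta=D/10$.

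On a sub-block $(t,t+\ell]$ of an unmarked block we prescribe a coupling that realizes $\bar d_\ell(\omega_t,\bar\omega_t)$. It costs at most $D+\eta_1+\mathbf 1_{\omega_t\notin G}+\mathbf 1_{\bar\omega_t\notin G}$. A given time is the start of a sub-block with probability at most $1/\ell$, and by (R1) each path is independent of $U$. So the two indicators contribute at most $2\eta_1$ to the cost of $(0,N]$.

Fewer than $2n$ times lie outside the blocks. Combining these bounds with \eqref{marked}, \eqref{allpairs}, (R3) and Lemma \ref{skel}, we obtain
\[
\bar d_N(\omega,\bar\omega)\le D+3\eta_1-\frac{9D}{10}\,p\Big(c'-\frac{2n}N\Big)+2C\epsilon^{-1/2}\big(p^{5/4}+\sqrt{\ell/n}\,\big)+\frac{2n}N\le D-\frac g2
\]
for large $N$. Since $\eta_1$ is arbitrarily small and $g$ does not depend on it, this contradicts the definition of $D$.
\end{proof}

\subsection{Removing the shear}

\begin{proposition}\label{chain}
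In cases (A) and (B) there is $b$ such that $\inf_{\eta>0}a(\Delta_\eta[b])>0$.
\end{proposition}
\begin{proof}
Choose an integer $J$ so large that Lemma \ref{shear} holds with $\kappa=2/(J+1)$. Take $\epsilon$ from Lemma \ref{transfer} with $c=1/2$. Let $H$ and $I$ be as in Lemma \ref{tower}, with $H$ large. For $0\le j\le J$ put
\[
n_j=\big\lfloor H^{2-j\kappa}/(4C_1^2)\big\rfloor,\qquad r_j=\epsilon\sqrt{n_j},\qquad R_j=R(n_j).
\]
All $n_j$ tend to infinity with $H$, and $n_J\le H^\kappa$. For $0\le j\le J+1$ let
\[
\mathcal C_j=\big\{(E^ky,E^k\bar y):\ y,\bar y\in I,\ |k|\le R_0+\dots+R_{j-1}\big\}.
\]
We regard $\mathcal C_j$ as a subset of $M\times M$ by means of $\iota\times\iota$. Every pair $(y,\bar y)\in\mathcal C_{J+1}$ satisfies $\|y-\bar y\|\le1/H$. In case (A) this is because $R_0+\dots+R_J\le H$. In case (B) it is because $E$ is an isometry.

We show by induction that there are constants $c_0,\dots,c_{J+1},b>0$, independent of $H$, such that for large $H$
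\begin{equation}\label{induct}
a(\mathcal C_j[r_j])\ge c_j\quad(0\le j\le J),\qquad a(\mathcal C_{J+1}[b])\ge c_{J+1}.
\end{equation}
We have $\mathcal C_0[r_0]=A\times A$ with $A=K_{[-r_0,r_0]}\iota(I)$. The map $(y,t)\mapsto K_t\iota(y)$ is injective and measure preserving on $I\times[0,f_0H]$, so $\nu(A)\ge\min(r_0,f_0H)|I|$. This is bounded below independently of $H$, which proves the case $j=0$.

Suppose that $a(\mathcal C_j[r_j])\ge c_j$ for some $j\le J$. Let $Y=Y(H,n_j)$ and $Z=\{(y,u)\in M:y\notin Y\}$. Since $f$ is integrable, $\nu(Z)\to0$ as $H\to\infty$. Let $\mathcal C_j'$ consist of the pairs of $\mathcal C_j$ with both coordinates in $\bigcup_{|k|\le R_j}E^kY$, and put $W=\mathcal C_j'[\lambda]$. By \eqref{range}, in flow time $r_j$ an orbit crosses the base at most $R_j$ times. Therefore
\[
\mathcal C_j[r_j]\subset W\lr{r_j}\cup(Z\times M)\cup(M\times Z),
\]
and $a(W\lr{r_j})\ge c_j/2$ for large $H$.

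Take a pair $(K_t\iota(y),K_{\bar t}\iota(\bar y))\in W$, where $(y,\bar y)\in\mathcal C_j'$ and $|t|,|\bar t|\le\lambda$. Give both points the same past and the same future, and fix $i\le n_j$. By \eqref{range}, with probability at least $1/2$ we have $z_i=(E^ky,u)$ with $|k|\le R_j$, where $u=S_i+t-S_kf(y)$. In that event
\[
\bar z_i=K_{u+v}\,\iota(E^k\bar y),\qquad v=\bar t-t+S_kf(y)-S_kf(\bar y).
\]
By Lemma \ref{shear}, $|v|\le v_j:=2\lambda+H^{-\kappa}\sqrt{n_j}$. So Lemma \ref{transfer} applies, with $n=n_j$ and $c=1/2$, to $W$ and
\[
W'=\big\{\big((y',u),K_{u+v}\iota(\bar y')\big):\ (y',\bar y')\in\mathcal C_{j+1},\ 0\le u<f(y'),\ |v|\le v_j\big\}.
\]
Take $\delta=1$ and $\beta'=c_j/16$, integrate over $\omega,\bar\omega$, and let $N\to\infty$. We get $a(W'\lr1)\ge pc_j/16=:2c_{j+1}$.

The set $Z_L=K_{[-1,1]}\{(y,u)\in M:u>L\}$ has measure at most $\int_{\{f>L\}}(f+2)$. Choose $L$, independent of $H$, so that this is at most $c_{j+1}$. Since
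\[
W'\lr1\subset\mathcal C_{j+1}[L+v_j+1]\cup(Z_L\times M),
\]
we obtain $a(\mathcal C_{j+1}[L+v_j+1])\ge c_{j+1}$. If $j<J$, then $v_j=2\lambda+O(H^{-\kappa/2}r_{j+1})$, so $L+v_j+1\le r_{j+1}$ for large $H$. If $j=J$, then $v_J\le2\lambda+1$, and we put $b=L+2\lambda+2$. This proves \eqref{induct}.

By Lusin's theorem there is a compact set $Y_0\subset\T$ on which $\iota$ is continuous and such that $2b\Leb(\T\setminus Y_0)\le c_{J+1}/4$. The set $Z'=K_{[-b,b]}\iota(\T\setminus Y_0)$ then has measure at most $c_{J+1}/4$. Given $\eta>0$, uniform continuity shows that for large $H$
\[
\mathcal C_{J+1}[b]\subset\Delta_\eta[b]\cup(Z'\times M)\cup(M\times Z').
\]
Hence $a(\Delta_\eta[b])\ge c_{J+1}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Bernoulli systems are weakly mixing. Conversely, let $T$ be weakly mixing. Then $\varphi$ is not a coboundary, since otherwise $T$ would be isomorphic to $\sigma\times\mathrm{id}$. As $\varphi_0=0$, it is not cohomologous to a constant. The flow is ergodic. If it had an eigenfunction $h$ with eigenvalue $\theta\in\Theta\setminus\{0\}$, then $w(x)h(z)$, with $w$ as in the definition of $\Theta$, would be a nonconstant eigenfunction of $T$. So \eqref{erg} holds, and Propositions \ref{crit} and \ref{chain} show that $T$ is Bernoulli. For aperiodic $\varphi$, condition \eqref{erg} holds automatically.
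\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}(a)]
If $\varphi$ is a coboundary, then $T$ is not ergodic. In all other cases of these theorems $\varphi$ is not cohomologous to a constant, \eqref{erg} holds by Lemma \ref{wm}, and we are in case (A) or (B). Apply Propositions \ref{crit} and \ref{chain}.
\end{proof}

\section{Failure of Bernoullicity for nonzero mean}\label{s:non}

We prove Theorem \ref{t3}(b). The K-property follows from Lemmas \ref{mix} and \ref{wm}. Let $\tau$, $\epsilon$ and $B_{n,k}$ be as in Lemma \ref{lower}, with $C_2=\|\varphi\|_\infty/f_0+1$. In $n$ steps of $T$ the signed number of crossings of the base is at most $C_2n$ in absolute value.

Call a point $(x,(y,u))$ \emph{$n$-typical} if
\begin{enumerate}
\item[(i)] $|S_{i'}-S_i-(i'-i)\varphi_0|\le n^{\epsilon/10}\sqrt{i'-i}$ for all $0\le i<i'\le n$;
\item[(ii)] $u\le n^{\epsilon/10}$;
\item[(iii)] $y\in B_{n,k}$ for at most $n^{1-\epsilon}$ of the integers $k$ with $n^{1-\epsilon}\le|k|\le C_2n$.
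\end{enumerate}
The points that are not $n$-typical have measure $O(n^{-c})$ for some $c>0$. For (i), use Lemma \ref{limit}(a) with a large $q$ and a union bound. For (ii), use $f(y)\le C\|y\|^{-\gamma}$. For (iii), Markov's inequality bounds the Lebesgue measure of the exceptional $y$ by $O(n^{\epsilon-\tau/3})$, and $f\in L^q$ for some $q>1$.

Define $n_{j+1}=\lceil n_j^{1+\tau/2}\rceil$. Choose $n_0$ so large that the points which are $n_j$-typical for all $j\ge0$ have measure at least $19/20$, that $\sum_j4n_j^{-\epsilon/2}\le1/10$, and that the asymptotic inequalities below hold. Let $\mathcal Q$ partition $M$ according to $y$, using arcs of length at most $n_0^{-1-\tau}$.

Suppose that $T$ is Bernoulli. By Lemma \ref{vwb}(b), for $N=n_J$ with $J$ large there are random points $(x,z)$ and $(\bar x,\bar z)$ with the following properties. Each has law $\mu\times\nu$, the points $z$ and $\bar z$ are independent, and the expected number of $i\in[1,N]$ for which $z_i$ and $\bar z_i$ lie in different atoms of $\mathcal Q$ is at most $N/10$. Write $z_i=(y_i,u_i)$ and $\bar z_i=(\bar y_i,\bar u_i)$.

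Let $A_0$ be the set of $i\in[1,N]$ such that $\|y_i-\bar y_i\|\le n_0^{-1-\tau}$ and both $T^i(x,z)$ and $T^i(\bar x,\bar z)$ are $n_j$-typical for all $j\geq0$. Then $\E|A_0|\ge4N/5$. For $j<J$ let
\[
A_{j+1}=\big\{i\in A_j:\ |A_j\cap(i,i+n_{j+1}]|\ge n_{j+1}^{1-\epsilon/2}\big\}.
\]
In any interval of length $n_{j+1}$, only the last $\lceil n_{j+1}^{1-\epsilon/2}\rceil$ elements of $A_j$ can fail to belong to $A_{j+1}$. So $|A_j\setminus A_{j+1}|\le4Nn_{j+1}^{-\epsilon/2}$, and therefore $\E|A_J|\ge N/2$.

\begin{lemma}\label{close}
If $i\in A_j$, then $\|y_i-\bar y_i\|\le n_j^{-1-\tau}$.
\end{lemma}
\begin{proof}
For $j=0$ this holds by definition. Assume it for $j$, let $i\in A_{j+1}$, and write $n=n_{j+1}$. Note that $2n_j^{-1-\tau}\le n^{-1-\tau/3}$. For $i'\in A_j\cap(i,i+n]$, let $k=k(i')$ and $\bar k=\bar k(i')$ be the signed numbers of crossings of the two orbits between the times $i$ and $i'$. Thus
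\begin{equation}\label{cross}
S_kf(y_i)=S_{i'}-S_i+u_i-u_{i'},\qquad S_{\bar k}f(\bar y_i)=\bar S_{i'}-\bar S_i+\bar u_i-\bar u_{i'} .
\end{equation}
If two such times $i',i''$ have the same $k$, then $|S_{i'}-S_{i''}|\le n^{\epsilon/10}$ by (ii). Since $\varphi_0\ne0$, condition (i) gives $|i'-i''|\le Cn^{\epsilon/5}$. By (iii), there are at most $4n^{1-\epsilon}$ values of $k$ with $|k|<n^{1-\epsilon}$ or $y_i\in B_{n,k}$. They account for $O(n^{1-4\epsilon/5})$ times $i'$, which is less than $n^{1-\epsilon/2}$. So we can choose $i'$ for which Lemma \ref{lower} applies to $k$ and $y_i$.

The induction hypothesis at $i$ and at $i'$ gives
\[
\|(k-\bar k)\alpha\|\le\|y_i-\bar y_i\|+\|y_{i'}-\bar y_{i'}\|\le n^{-1-\tau/3}.
\]
Since $|k-\bar k|\le2C_2n$ and $\alpha$ is of Roth type, $k=\bar k$. Subtract the two identities in \eqref{cross}, and use (i), (ii) and Lemma \ref{lower}. This gives
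\[
n^{1+\gamma-\tau/2}\|y_i-\bar y_i\|\le|S_kf(y_i)-S_kf(\bar y_i)|\le4n^{1/2+\epsilon/10}.
\]
As $\gamma=1/2+2\tau$, we conclude that $\|y_i-\bar y_i\|\le4n^{-1-3\tau/2+\epsilon/10}\le n^{-1-\tau}$.
\end{proof}

With probability at least $1/2$ the set $A_J$ is nonempty. In that event, Lemma \ref{close} shows that the initial points satisfy
\[
\|y_0-\bar y_0+k\alpha\|\le N^{-1-\tau}\qquad\text{for some }|k|\le2C_2N .
\]
The pairs $(y_0,\bar y_0)$ with this property have Lebesgue measure $O(N^{-\tau})$. Since $(y_0,\bar y_0)$ has the fixed integrable density $f\otimes f$, the probability of this event tends to $0$ as $J\to\infty$. This contradiction proves Theorem \ref{t3}(b).\qed

\end{document}
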